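\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dist}{\mathsf{d}}

\title[Sharp stability for the Lane-Emden inequality]{Sharp stability for the Lane-Emden inequality in the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove uniqueness of optimizers and a remainder estimate for the Lane-Emden inequality for all $0<\lambda<d$ and $2d/(2d-\lambda)<p<\infty$. The estimate found by Carlen, Lewin, Lieb and Seiringer for $\lambda\geq d-2$ and $p\leq2$ holds if and only if $p(\lambda+1-d)<2$ when $d\geq2$, and if and only if $p\lambda\neq2$ when $d=1$. In the other cases we determine its optimal substitute.
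\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Lane-Emden inequality}
This paper is about the inequality
\begin{equation}\label{LE}
\boxed{D(\rho):=\iint_{\R^{2d}}\frac{\rho(x)\rho(y)}{|x-y|^\lambda}\,\rd x\,\rd y\leq a\,\|\rho\|_1^{2-p\alpha}\,\|\rho\|_p^{p\alpha},\qquad \alpha:=\frac{\lambda}{d(p-1)}}
\end{equation}
for non-negative $\rho\in(L^1\cap L^p)(\R^d)$. Here $a=a(\lambda,p,d)$ is the best constant, $d\geq1$ and
\begin{equation}\label{range}
0<\lambda<d,\qquad p_c:=\frac{2d}{2d-\lambda}<p<\infty .
\end{equation}
After a multiplication and a dilation, any $\rho\neq0$ belongs to
$$\cA:=\{\rho\geq0:\ \|\rho\|_1=\|\rho\|_p=1\}.$$
We want to compare the deficit with the distance to the optimizers, these being defined by
$$\delta(\rho):=1-\frac{D(\rho)}{a\|\rho\|_1^{2-p\alpha}\|\rho\|_p^{p\alpha}},\qquad \dist(\rho,\ell):=\big\|\rho^{p/2}-\ell^{p/2}\big\|_2 .$$

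Optimizers are translates of radial-decreasing functions \cite{Lie}. They are known to be unique up to symmetries when $\lambda\geq d-2$ \cite{LO,CHMV,CGHMV,CCH} and when $p\geq2$ \cite{DYY}. Carlen, Lewin, Lieb and Seiringer \cite{CLLS} proved that, for $\lambda\geq d-2$ and $p\leq2$, there is a $c>0$ with
\begin{equation}\label{CLLS}
\int_{\R^d}\rho^p\geq\big(a^{-1}D(\rho)\big)^{1/\alpha}+c\,\inf_\ell\dist(\rho,\ell)^2\qquad\text{whenever }\int_{\R^d}\rho=1,
\end{equation}
where $\ell$ runs over the optimizers of mass one. By scaling, \eqref{CLLS} is equivalent to $\inf_\ell\dist(\rho,\ell)^2\leq C\delta(\rho)$ on $\cA$. They left open the cases $p>2$ and $\lambda<d-2$, and they asked whether $\ell$ can be required to have the same $L^p$ norm as $\rho$ too. For $p\geq2$, Deng \cite{Den} has since obtained a stability bound in the Wasserstein distance for the associated free energy, for densities supported in a ball of fixed radius. At the endpoint $p=\infty$, stability in $L^1$ is due to Frank and Lieb \cite{FL}; see also \cite{YY}.

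We settle these questions for all the exponents \eqref{range}. The answer involves
$$p_*:=\frac{2}{(\lambda+1-d)_+}\in(2,\infty],\qquad \beta:=\frac{p(d-\lambda)}{p-2}\quad(p>2).$$
Note that $\beta=1$ at $p=p_*$, and that $\beta<1$ exactly when $p>p_*$. For $0<\delta\leq1$ let
\begin{equation}\label{Phi}
\Phi(\delta):=\begin{cases}\delta&\text{if }p<p_*,\\ \delta\log^2(e^2/\delta)&\text{if }p=p_*,\\ \delta^{(1+\beta)/2}&\text{if }p>p_*,\end{cases}\qquad\Phi(0):=0.
\end{equation}

\begin{theorem}[Stability in the full range]\label{thm:main}
Assume \eqref{range}. Then \eqref{LE} has exactly one optimizer in $\cA$, up to translations. There is a constant $C=C(\lambda,p,d)$ such that for every $\rho\in\cA$ one can find an optimizer $\ell\in\cA$ with
\begin{equation}\label{main}
\|\rho-\ell\|_1^2\leq C\,\delta(\rho)\qquad\text{and}\qquad \int_{\R^d}\big(\rho^{p/2}-\ell^{p/2}\big)^2\leq C\,\Phi\big(\delta(\rho)\big).
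\end{equation}
\end{theorem}

Both norms of $\ell$ agree with those of $\rho$, so \eqref{main} is stronger than \eqref{CLLS} even in the range of \cite{CLLS}. If $\lambda\leq d-1$, then $\Phi(\delta)=\delta$ for every $p$. For more singular kernels the loss at large $p$ cannot be avoided.

\begin{theorem}[Optimality]\label{thm:opt}
Assume \eqref{range}.
\begin{enumerate}
\item[(i)] If $p\geq p_*$, there are $c>0$ and $\rho_n\in\cA$ with $0<\delta(\rho_n)\to0$ such that $\dist(\rho_n,\ell)^2\geq c\,\Phi(\delta(\rho_n))$ for all optimizers $\ell\in\cA$. If in addition $d\geq2$ or $p=p_*$, this can be achieved for all optimizers $\ell$ of mass one.
\item[(ii)] The estimate \eqref{CLLS} holds for some $c>0$ if and only if either $p<p_*$, or $d=1$ and $p>p_*$.
\end{enumerate}
\end{theorem}

The threshold comes from the edge of the support. For large $p$, the function $\ell^p$ vanishes there like the distance to the power $\beta$. A smooth deformation of size $\eps$ thus produces $\dist^2\gtrsim\eps^{1+\beta}$, while the deficit is $O(\eps^2)$. In one dimension the edge consists of two points, whose motion can be undone by a translation and a dilation.

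For $p\leq2$ we use the scheme of Bianchi and Egnell \cite{BE}, applied to an exact formula for the deficit. For $p>2$ the Hessian contains an unbounded weight and we do not use it. We foliate $\R^d\times(0,\infty)$ by the graphs of rescaled optimizers, in the spirit of the nonlocal Weierstrass theory of \cite{CEF}. This upgrades stability in a weak norm to stability in $L^1$, and it reduces the rest of the proof to a discrete Hardy inequality. Both arguments use compactness, so the constant $C$ is not explicit.

When $p\leq2$ we need uniqueness and radial non-degeneracy. For $\lambda\geq d-2$ we take them from \cite{LO,CGHMV,CLLS}. For $\lambda<d-2$ they are given by the next theorem, which applies to all radial solutions of the Euler-Lagrange equation, whether or not they are optimizers.

\begin{theorem}[Uniqueness and non-degeneracy for $\lambda<d-2$]\label{thm:unique}
Let $0<\lambda<d-2$ and $q\geq1$. Let $u\not\equiv0$ be a continuous radial function, tending to zero at infinity, such that
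\begin{equation}\label{plasma}
u=|x|^{-\lambda}*(u-1)_+^q .
\end{equation}
Then $\psi=|x|^{-\lambda}*\big(q(u-1)_+^{q-1}\psi\big)$ has no radial solution $0\neq\psi\in L^2_{\rm loc}$. If $q>1$, there is at most one such $u$.
\end{theorem}

Here $t_+^0$ means $\one_{t>0}$. The proof is in Appendix~\ref{app}. It combines the zero-energy scattering solutions of \cite{CLLS} with an idea that Lu \cite{Lu} used for the critical Hardy-Littlewood-Sobolev (HLS) system: one compares two solutions at all relative scales, and controls the second eigenvalue by total positivity.

\subsection{Application to the free energy}
The aggregation-diffusion equation with porous medium diffusion and Riesz attraction dissipates
$$\cF(\rho)=\frac1{p-1}\int_{\R^d}\rho^p-\frac\chi2D(\rho),\qquad\chi>0.$$
Let $F$ be the infimum of $\cF$ over probability densities in $L^p$. As in \cite[Sec.~1.2]{CLLS}, stability for \eqref{LE} passes to $\cF$.

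\begin{corollary}
Let $0<\lambda<d$ and $1+\lambda/d<p<\infty$. Then $\cF$ has a minimizer $\ell_\chi$ of mass one, unique up to translations, and with $c=c(\lambda,p,d)>0$ every probability density $\rho\in L^p$ satisfies
$$\cF(\rho)-F\geq c\,|F|\inf_{y\in\R^d}\|\rho-\ell_\chi(\cdot-y)\|_1^2 .$$
\end{corollary}

\begin{proof}
By a dilation we may assume $\chi=2d/(\lambda a)$. With $P=\int\rho^p$,
\begin{equation}\label{free}
\frac\lambda d\,\cF(\rho)+1-\alpha=\big(\alpha P-P^\alpha+1-\alpha\big)+P^\alpha\delta(\rho).
\end{equation}
Since $\alpha<1$, the bracket is at least $c\min\{1,(P-1)^2\}$. Hence the minimizers are the optimizers in $\cA$, and it suffices to treat $|P-1|\leq1/2$. Apply Theorem~\ref{thm:main} to the dilate of $\rho$ which lies in $\cA$. Undoing the dilation moves the optimizer by $O(|P-1|)$ in $L^1$, up to a translation, because the optimizer has bounded variation (see below).
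\end{proof}

\section{Proof of the main result}

We write $K(x)=|x|^{-\lambda}$, $\sigma=d-\lambda$ and $q=1/(p-1)$, and $D(\cdot,\cdot)$ is the positive definite bilinear form associated with $D$. The constants in $\lesssim$ and $\approx$ depend only on $\lambda,p,d$ and on the optimizer fixed below, which will turn out to be unique. With $[h]:=\|h\|_1+\|h\|_p^p$, inequality \eqref{LE} gives
\begin{equation}\label{super}
0\leq D(h)\leq a\,[h]^{2-\lambda/d},\qquad\text{where }2-\lambda/d>1.
\end{equation}

\subsection{Euler-Lagrange equation}
We first recall the concentration-compactness argument of Lions \cite{Lio}.

\begin{lemma}\label{lem:cc}
If $\rho_n\in\cA$ and $\delta(\rho_n)\to0$, then after translations a subsequence converges in $L^1\cap L^p$ to an optimizer.
\end{lemma}

\begin{proof}
By Young's inequality and $p>p_c$, the regions $|x-y|<\eps$ and $|x-y|>1/\eps$ contribute $o(1)$ to $D$ as $\eps\to0$, uniformly on $\cA$. After translations we may therefore assume $\rho_n\rightharpoonup\rho\neq0$ in $L^p$. Let $R_n\to\infty$ so slowly that the masses of $\rho_n$ in $B_{R_n}$ and $B_{2R_n}$ both tend to $M=\int\rho$, and assume $\int_{B_{R_n}}\rho_n^p\to P$. Using \eqref{LE} inside and outside $B_{R_n}$ gives
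$$1\leq M^{2-p\alpha}P^\alpha+(1-M)^{2-p\alpha}(1-P)^\alpha .$$
The two exponents are positive and their sum exceeds one, so $M=P=1$. Thus $\rho_n$ is tight and $D(\rho)=\lim D(\rho_n)=a$. This forces $\|\rho\|_p=1$, and the convergence is strong.
\end{proof}

Fix a radial-decreasing optimizer $\ell\in\cA$ and let $u=K*\ell$. The first variation gives
\begin{equation}\label{EL}
\boxed{\nu\,\ell^{p-1}=(u-\mu)_+}\qquad\nu=\frac{p\alpha a}2,\quad\mu=a-\nu>0 .
\end{equation}
Hence $\{\ell>0\}$ is a ball $B=B_R$. The usual bootstrap with the HLS inequality, which starts because $p>p_c$, shows that $\ell$ is bounded. In particular $\ell$ has bounded variation, and $u$ and $\ell$ are H\"older continuous. Convolution with $K$ gains $\sigma$ derivatives in the H\"older scale. So $u$ is $C^1$ with bounded gradient if $\sigma\geq1$. By iteration the same holds if $p\leq2$, since $\ell$ is then a Lipschitz function of $u$.

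Let $k_\eta(x)=(|x|^2+\eta^2)^{-\lambda/2}$. For $0\leq\eta\leq1$ the function $k_\eta-k_1$ is radially non-increasing, hence
\begin{equation}\label{hopf}
-\partial_r(k_\eta*\ell)\geq-\partial_r(k_1*\ell)>0\qquad\text{for }r=|x|>0 .
\end{equation}
For $\eta=0$ this is a bound on $-\partial_ru$ in the sense of distributions.

For $\rho\geq0$ we define
\begin{align}
\cE(\rho)&:=\int_{\R^d}\int_{\ell(x)}^{\rho(x)}\big(\mu+\nu t^{p-1}-u(x)\big)\,\rd t\,\rd x\label{E}\\
&\phantom{:}=\frac\nu p\int\big(\rho^p-\ell^p-p\ell^{p-1}(\rho-\ell)\big)+\int(\mu-u)_+\,\rho .\notag
\end{align}
By homogeneity, the first integrand in the second line is comparable to $(\rho^{p/2}-\ell^{p/2})^2$ and to $(\rho+\ell)^{p-2}(\rho-\ell)^2$. In particular $\dist(\rho,\ell)^2\lesssim\cE(\rho)$. Expanding $D(\rho-\ell)$ we find
\begin{equation}\label{G}
\begin{aligned}
\cG(\rho)&:=\cE(\rho)-\tfrac12D(\rho-\ell)\\
&\phantom{:}=\mu\Big(\int\rho-1\Big)+\frac\nu p\Big(\int\rho^p-1\Big)-\frac12\big(D(\rho)-a\big).
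\end{aligned}
\end{equation}
Thus $\cG$ is translation invariant, and
\begin{equation}\label{onA}
\cG(\rho)=\frac a2\,\delta(\rho),\qquad\cE(\rho)=a-\int u\rho\leq a\qquad\text{for }\rho\in\cA .
\end{equation}
Besides uniqueness, we shall prove that any $\rho\in\cA$ has a translate satisfying
\begin{equation}\label{goal}
\|\rho-\ell\|_1^2\lesssim\delta(\rho),\qquad\cE(\rho)\lesssim\Phi(\delta(\rho)).
\end{equation}
Conversely $a\delta\leq2\cE$ on $\cA$. For $p<p_*$ the deficit is therefore comparable, from above and below, to the minimum of $\cE$ over translations.

\subsection{The Hessian for $p\leq2$}
Multiplying and dilating $u$ turns \eqref{EL} into \eqref{plasma}. So for $p<2$ and $\lambda<d-2$ the uniqueness of $\ell$ follows from Theorem~\ref{thm:unique}. For $p<2$ and $\lambda\geq d-2$ it is known \cite{LO,CGHMV}, as recalled in \cite[Sec.~1.1]{CLLS}. For $p\geq2$ see \cite{DYY} or Lemma~\ref{lem:weak} below.

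Let $p\leq2$. The weight $W=\ell^{2-p}\one_B/(\nu(p-1))$ is bounded and $\nabla\ell=W\nabla u$. On $\cH=L^2(B,\rd x/W)$ consider
$$Q(h)=\int_B h\,Lh,\qquad Lh=\frac hW-K*h .$$

\begin{proposition}[Non-degeneracy]\label{prop:hess}
Let $p_c<p\leq2$. If $0\neq h\in\cH$ satisfies $\int h=\int uh=0$ and $\int h\nabla u=0$, then $Q(h)>0$.
\end{proposition}

\begin{proof}
Let $T=\{h\in\cH:\int h=\int uh=0\}$. If $h\in T$ and $h/\ell$ is bounded, then $a\delta(\ell+\eps h)=\eps^2Q(h)+o(\eps^2)$. By density, $Q\geq0$ on $T$. Suppose that $h$ satisfies the constraints and $Q(h)=0$. Then $Lh=c_1+c_2u$ on $B$. From \eqref{EL} and the homogeneity of $K$,
$$L\ell=(p-2)u-(p-1)\mu,\qquad L(x\cdot\nabla\ell)=\sigma u .$$
Since $h\in T$, it follows that $Lh$ is orthogonal to $\ell$ and to $\varphi=d\ell+x\cdot\nabla\ell$. As $\int\varphi=0$ and $\int u\varphi=\lambda a/2$, we get $c_2=0$ and then $c_1=0$. Hence $Lh=0$.

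Let $e$ be a unit vector and $\bar y$ the reflection of $y$ in $e^\perp$. On odd functions, $\sqrt W(K*\cdot)\sqrt W$ acts in the half ball $B\cap\{x\cdot e>0\}$ with the positive kernel $\sqrt{W(x)}(K(x-y)-K(x-\bar y))\sqrt{W(y)}$. It has the positive eigenfunction $-\sqrt W\partial_eu$ with eigenvalue one, and this eigenvalue is simple by the Perron-Frobenius theorem. So the odd part of $h$ is a multiple of $W\partial_eu$, and it vanishes since $\int h\,\partial_eu=0$. As $e$ is arbitrary, $h$ is radial.

Finally, $\sqrt W(K*\cdot)\sqrt W$ has no radial eigenfunction with eigenvalue one. For $\lambda\geq d-2$ this is proved in \cite[Sec.~2.2, case $m=0$]{CLLS}, and for $\lambda<d-2$ it is Theorem~\ref{thm:unique}. Thus $h=0$.
\end{proof}

\subsection{Stability for $p\leq2$}
Translate $\rho\in\cA$ so as to maximize $\int u\rho$, that is, to minimize $\cE(\rho)$. Then $\int(\rho-\ell)\nabla u=0$. Write $\rho-\ell=g+g'$, where $g$ is the restriction of $\rho-\ell$ to $\{|x|<2R,\ \rho\leq2\|\ell\|_\infty\}$. Since $p\leq2$ and $\mu-u\gtrsim1$ outside $B_{2R}$,
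\begin{equation}\label{split}
\|g\|_2^2+[g']\lesssim\cE(\rho).
\end{equation}
In particular $\|\rho-\ell\|_1^2\lesssim\cE(\rho)$, and it remains to prove $\cE(\rho)\lesssim\delta(\rho)$.

If this fails, there are $\rho_n$ as above with $\delta(\rho_n)=o(\eps_n^2)$, where $\eps_n^2=2\cE(\rho_n)\leq2a$. Lemma~\ref{lem:cc} and uniqueness give $\eps_n\to0$. By \eqref{split} we may assume $g_n/\eps_n\rightharpoonup h$ in $L^2(B_{2R})$. Moreover $\|g_n'\|_1=o(\eps_n)$, and $D(g'_n)=o(\eps_n^2)$ by \eqref{super}. From \eqref{G} and \eqref{onA},
$$D(\rho_n-\ell)=\eps_n^2-a\delta(\rho_n),\qquad\int u(\rho_n-\ell)=-\eps_n^2/2 .$$
Since $D$ is a compact form on $L^2(B_{2R})$, we conclude that
$$D(h)=1,\qquad\int h=\int uh=0,\qquad\int h\nabla u=0 .$$
Let $v=u-\mu$ and $\Psi(y)=\sup_{t\geq0}(yt-\nu t^p/p)=\nu^{-q}y_+^{q+1}/(q+1)$, so that $\Psi'(v)=\ell$ and $\Psi''(v)=W$ almost everywhere. For bounded $\phi$ supported in $B_{2R}$, the definition of $\Psi$ gives
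$$\eps_n\int\phi(\rho_n-\ell)\leq\cE(\rho_n)+\int\big(\Psi(v+\eps_n\phi)-\Psi(v)-\eps_n\phi\Psi'(v)\big).$$
Divide by $\eps_n^2$. Since $q\geq1$, dominated convergence yields $2\int\phi h\leq1+\int W\phi^2$. As $\phi$ is arbitrary, $h$ vanishes outside $B$ and $\int_Bh^2/W\leq1$. Thus $h\neq0$ and $Q(h)\leq0$, contradicting Proposition~\ref{prop:hess}. This proves \eqref{goal} for $p\leq2$.

\subsection{Weak stability for $p\geq2$}
Now $\alpha<1$. For a probability density, $2\cG/a$ equals the right side of \eqref{free}, so
\begin{equation}\label{Gpos}
\cG(\rho)\geq0\qquad\text{if }\int\rho=1 .
\end{equation}
Let $\|h\|_*=\sup\{\int\phi h:\ |\phi|\leq1,\ |\nabla\phi|\leq1\}$, so that $\|h\|_*\leq\|h\|_1$. The next lemma is a variant of Deng's transport inequality \cite{Den}. Like the latter, it combines the second moment method of \cite{YY} with the interpolation of \cite{DYY}. We include a proof.

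\begin{lemma}\label{lem:weak}
Let $p\geq2$. If $\rho$ is a bounded probability density supported in $B_{2R}$ with $\int x\rho=0$, then $\|\rho-\ell\|_*^2\lesssim\cG(\rho)$.
\end{lemma}

Uniqueness for $p\geq2$ follows: given two radial optimizers in $\cA$, take for $\ell$ the one with the larger support and for $\rho$ the other.

\begin{proof}
Choose $c_0>0$ such that $K+c_0|x|^2$ is radially decreasing in $B_{6R}$, and let $\rho^*$ be the symmetric-decreasing rearrangement of $\rho$. Riesz's rearrangement inequality for this kernel gives
$$\cG(\rho)\geq\cG(\rho^*)+c_0\int|x|^2(\rho-\rho^*).$$
For a set $E$ let $e(E)=\int|x|^2(\one_E-\one_{E^*})$. If $E^*=B_1$, then $e(E)=\int_{E\triangle E^*}||x|^2-1|\gtrsim|E\triangle E^*|^2$, and by the Cauchy-Schwarz inequality
$$\Big(\int_{E\triangle E^*}|x|\Big)^2\leq|E\triangle E^*|\big(|E\triangle E^*|+e(E)\big)\lesssim|E|\,e(E).$$
The bound between the outer terms is scale invariant, and $\|\one_E-\one_{E^*}\|_*\leq\int_{E\triangle E^*}|x|$. Integrating over the level sets of $\rho$ gives $\|\rho-\rho^*\|_*^2\lesssim\int|x|^2(\rho-\rho^*)$. By \eqref{Gpos}, we may now assume $\rho=\rho^*$.

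Define $H(s)$ for $0<s<1$ by $\int\min\{\rho,H(s)\}=s$, and $r(s)$ by $A(s):=H'(s)=1/|B_{r(s)}|$. With $U_r=\one_{B_r}/|B_r|$, the layer cake formula reads
$$\rho=\int_0^1U_{r(s)}\,\rd s,\qquad\int\rho^p=p\int_0^1H^{p-1}\,\rd s,\qquad D(\rho)=\iint I(A(s),A(s'))\,\rd s\,\rd s',$$
where $I(A,A')=D(U_r,U_{r'})$. Every positive, non-decreasing, integrable $A$ arises in this way, and $\int\rho^p$ is convex in $A$ because $p\geq2$.

We claim that $\tilde I=I+c(r^2+r'^2)$ is concave in $(A,A')$ on $\{r,r'<3R\}$ for small $c>0$. Derivatives are taken in the sense of distributions. We have $\partial_r\widehat{U_r}(k)=-C|k|(r|k|)^{-d/2}J_{d/2+1}(r|k|)$, and Weber's second exponential integral \cite[\S13.31]{Wat} shows that
$$\int_0^\infty e^{-tk^2}J_{d/2+1}(rk)J_{d/2+1}(r'k)\,k\,\rd k>0\qquad(t>0).$$
As $K$ is a positive superposition of Gaussians, $I_{AA'}\geq0$. The interaction of $U_r$ and $U_{r'}$ through $K+c_0|x|^2$ is non-increasing in $r$, so $AI_A\gtrsim r^2$. Since $I$ is homogeneous of degree $\lambda/d$, we have $AI_{AA}+A'I_{AA'}=-(1-\lambda/d)I_A$. For small $c$ this gives
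$$\tilde I_{AA}\leq-\frac{A'}A\,I_{AA'},\qquad\tilde I_{A'A'}\leq-\frac A{A'}\,I_{AA'},\qquad\tilde I_{AA'}=I_{AA'}\geq0,$$
which proves the claim.

Thus $\cG-c\int_0^1r^2\,\rd s$ is convex in $A$. Let $\bar\rho$ correspond to $(A_\rho+A_\ell)/2$. Its radius function satisfies $\bar r^2\leq r_\rho r_\ell$, so
$$0\leq2\cG(\bar\rho)\leq\cG(\rho)-c\int_0^1(r_\rho-r_\ell)^2\,\rd s .$$
We conclude using $\|\rho-\ell\|_*\leq\int_0^1|r_\rho-r_\ell|\,\rd s$.
\end{proof}

\subsection{A foliation by rescaled optimizers}
From now on $p>2$. Put
$$\gamma=\frac\sigma{p-2},\qquad\ell_\tau(x)=e^{\gamma\tau}\ell(e^{-\tau}x),$$
so that $\beta=p\gamma=\sigma+2\gamma$. For each $x$, the function $\tau\mapsto\ell_\tau(x)$ increases continuously from $0$ to $\infty$, strictly where it is positive. By \eqref{EL},
\begin{equation}\label{leaf}
K*\ell_\tau=\nu\ell_\tau^{p-1}+\mu e^{(\gamma+\sigma)\tau}\qquad\text{on }\{\ell_\tau>0\}.
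\end{equation}
We first reduce to densities lying between two nearby leaves. A similar step, which goes back to Christ, is used in \cite{FL}.

\begin{lemma}\label{lem:trunc}
Let $\eps>0$. If $\rho\in\cA$ and $\delta(\rho)$ is small enough, then after translating $\rho$ there is a probability density $\tilde\rho$ with $\int x\tilde\rho=0$, $\ell_{-2\eps}\leq\tilde\rho\leq\ell_{2\eps}$ and
$$\cG(\tilde\rho)+\|\rho-\tilde\rho\|_1+\|\rho^p-\tilde\rho^p\|_1\leq C_\eps\,\delta(\rho).$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cc} and uniqueness we may assume $[\rho-\ell]=o(1)$ as $\delta(\rho)\to0$. Let $\rho'=\min\{\ell_\eps,\max\{\rho,\ell_{-\eps}\}\}$ and $g=\rho-\rho'$. The continuous function $\mu+\nu\ell_\eps^{p-1}-u$ is positive and tends to $\mu$ at infinity. Hence $\mu+\nu t^{p-1}-u(x)\geq c_\eps(1+t^{p-1})$ for $t\geq\ell_\eps(x)$. The same expression is at most $-c_\eps$ for $0<t<\ell_{-\eps}(x)$. It follows that $\cE(\rho)-\cE(\rho')\geq c'_\eps[g]$.

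Since $\rho'-\ell$ is uniformly bounded and small in $L^1$, we have $\|K*(\rho'-\ell)\|_\infty=o(1)$. With \eqref{super} this gives
$$\cG(\rho)-\cG(\rho')=\cE(\rho)-\cE(\rho')-D(\rho'-\ell,g)-\tfrac12D(g)\geq(c_\eps'-o(1))[g].$$
Let $\tilde\rho=\rho'/\int\rho'$, and note that $|\int\rho'-1|\leq[g]$. The derivative of $t\mapsto\cG(t\rho')$ is $\mu+\nu-a+o(1)=o(1)$ for $t=1+o(1)$. Therefore $\cG(\tilde\rho)+c_\eps'[g]/2\leq a\delta(\rho)/2$, and the estimate follows from \eqref{Gpos}. Finally we translate $\rho$ and $\tilde\rho$ by $o(1)$ to center $\tilde\rho$. The pointwise bounds hold by the uniform continuity of $\ell$.
\end{proof}

We use coordinates $Z=(\xi,\tau)\in B\times\R$ on $\R^d\times(0,\infty)$, defined by
$$x=e^\tau\xi,\qquad t=\ell_\tau(x)=e^{\gamma\tau}\ell(\xi).$$
Differentiating $\int\phi\,\ell_\tau$ in $\tau$ for test functions $\phi$ shows that Lebesgue measure becomes
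$$\rd m:=\rd x\,\rd t=e^{(d+\gamma)\tau}\,\rd f(\xi)\,\rd\tau,\qquad f:=\gamma\ell-\xi\cdot\nabla\ell .$$
Here $f$ is a finite, positive, radial measure on $B$ which gives no mass to spheres or points.

Let $\ell_{-1}\leq\rho\leq\ell_1$ and $h=\rho-\ell$. Let $G=\{t<\rho(x)\}$ be the subgraph of $\rho$, and $S=G\triangle\{\tau<0\}$ the region between the graphs of $\rho$ and $\ell$. For a radial kernel $0\leq k\leq K$ define
$$N=\int_S|\tau|\,\rd m,\qquad\cI_k=\int_G\int_{G^c}k(x-x')\,\one_{\tau>\tau'}\,\rd m(Z')\,\rd m(Z).$$
Note that $0\leq\cI_k\leq\cI_K$, and that $\cI_K=0$ if $\rho$ is a leaf. Write $\one_G=\one_{\tau<0}+\varsigma$, where $\varsigma=\operatorname{sgn}(\tau)\one_S$. Almost everywhere on $\{\tau>\tau'\}$,
\begin{equation}\label{expand}
\one_G(Z)\one_{G^c}(Z')=\one_S(Z)\one_{0<\tau'<\tau}+\one_S(Z')\one_{\tau'<\tau<0}-\varsigma(Z)\varsigma(Z').
\end{equation}
Integrating, we obtain
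\begin{equation}\label{Ik}
\cI_k=\int_S\big|k*(\ell_\tau-\ell)(x)\big|\,\rd m-\frac12\int h\,(k*h).
\end{equation}
For $k=K$, equation \eqref{leaf} says that $K*(\ell_\tau-\ell)(x)$ is the sum of $\mu+\nu t^{p-1}-u(x)$ and $\mu(e^{(\gamma+\sigma)\tau}-1)$. Both terms have the sign of $\tau$. By \eqref{E} and \eqref{G} we arrive at the identity
\begin{equation}\label{calib}
\boxed{\cI_K=\cG(\rho)+\mu\int_S\big|e^{(\gamma+\sigma)\tau}-1\big|\,\rd m}
\end{equation}

\begin{proposition}\label{prop:fol}
There is an $\eps_0\in(0,1)$ such that every $\rho$ with $\ell_{-\eps_0}\leq\rho\leq\ell_{\eps_0}$ satisfies
$$\|\rho-\ell\|_1^2+N+\cI_K\lesssim\cG(\rho)_++\|\rho-\ell\|_*^2 .$$
\end{proposition}

\begin{proof}
Let $k=k_\eta$ with $0<\eta\leq1$. Using $x\cdot\nabla k\geq-\lambda k$ and \eqref{hopf},
\begin{align*}
\partial_\tau(k*\ell_\tau)\big|_{\tau=0}&=\big((\gamma+d)k+x\cdot\nabla k\big)*\ell-x\cdot\nabla(k*\ell)\\
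&\geq(\gamma+\sigma)\,k*\ell-x\cdot\nabla(k_1*\ell).
\end{align*}
As $\eta\to0$, the right side converges uniformly to $(\gamma+\sigma)u-x\cdot\nabla(k_1*\ell)$, which is strictly larger than $(\gamma+\sigma)\mu$ on $\overline B$. We can therefore fix $\eta$, and then $\eps_0$ and $c>0$, such that
$$\big|k*(\ell_\tau-\ell)(x)\big|\geq\mu\big|e^{(\gamma+\sigma)\tau}-1\big|+c|\tau|\qquad\text{for }|\tau|\leq\eps_0,\ |x|\leq e^{\eps_0}R .$$
Since $k$ has bounded derivatives, $\int h\,(k*h)\lesssim\|h\|_*^2$. Inserting \eqref{Ik} and \eqref{calib} in $\cI_k\leq\cI_K$ gives $cN\leq\cG(\rho)+C\|h\|_*^2$. The bound on $\cI_K$ then follows from \eqref{calib}. Finally $\|h\|_1=m(S)\lesssim r+N/r$ for every $r>0$.
\end{proof}

\subsection{The boundary layer}
In this subsection $\sigma<1$. For $\xi\in B\setminus\{0\}$ let $z=1-|\xi|/R$ and $\omega=\xi/|\xi|$. For integers $j\geq0$ let
$$r_j=2^{-j},\qquad F_j=f(\{z\leq r_j\}),\qquad w_j=r_j^{\sigma-1}F_j^2 .$$
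Viewing $\ell$ as a function of the radius, the definition of $f$ gives $F_j\approx\ell(R(1-r_j))$. H\"older upper bounds on $\ell$ appear in \cite{CHMV}. We need two-sided bounds.

\begin{lemma}\label{lem:edge}
We have $F_j\approx r_j^q\big(\sum_{i=0}^jr_i^{\sigma+q-1}\big)^{q/(1-q)}$. Consequently $F_{j+1}\approx F_j$, $\ell(x)\gtrsim(R-|x|)^\gamma$ in $B$, and:
\begin{enumerate}
\item[(a)] if $p<p_*$, then $w_k\lesssim2^{-c(k-j)}w_j$ for $k\geq j$, with some $c>0$;
\item[(b)] if $p\geq p_*$, then $F_j\approx r_j^\gamma$ and $w_j\approx r_j^{\beta-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ell=\int_0^R\one_{B_s}\,(-\rd\ell(s))$. For $R/2\leq r\leq R$, the quantity
$$-\partial_r(K*\one_{B_s})(r)=s^{d-1}\int_{\mathbb S^{d-1}}\frac{\omega_1\,\rd\omega}{|re_1-s\omega|^\lambda}$$
is positive. It is bounded for $s\leq R/4$, and it is comparable to $|r-s|^{\sigma-1}$ for $R/4\leq s\leq R$, because $\lambda>d-1$. In the second case, with $z=1-s/R$ and $j\geq1$, its integral over $R(1-r_j)<r<R$ is comparable to
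$$r_j\max\{r_j,z\}^{\sigma-1}\approx r_j\sum_{i=0}^jr_i^{\sigma-1}\one_{z\leq r_i}.$$
Since $\nu\ell(r)^{p-1}=u(r)-u(R)$, we find
$$F_j^{p-1}\approx r_jY_j,\qquad Y_j:=\sum_{i=0}^jr_i^{\sigma-1}F_i,$$
which holds trivially for $j=0$ as well. Put $Y_{-1}=0$. As $0<q<1$,
$$Y_j^{1-q}-Y_{j-1}^{1-q}\approx Y_j^{-q}(Y_j-Y_{j-1})\approx r_j^{\sigma+q-1}.$$
Summation gives the formula for $F_j$. Keeping only the term $i=j$ yields $F_j\gtrsim r_j^\gamma$, since $\gamma=\sigma q/(1-q)$. If $\sigma+q<1$, that term dominates, so $F_j\approx r_j^\gamma$ and $w_j\approx r_j^{\beta-1}$. If $\sigma+q\geq1$, then $\beta\geq\sigma+2q>1$, so $p<p_*$, and $w_j$ is comparable to $r_j^{\sigma+2q-1}$ times a fixed power of $j+1$. This proves (a) and (b).
\end{proof}

Let $\ell_{-\eps_0}\leq\rho\leq\ell_{\eps_0}$. We measure the displacement of the graph at scale $r_j$ by
$$b_j(\xi)=\int_{-r_j}^{r_j}\varsigma(\xi,\tau)\,\rd\tau,\qquad\theta_j(\xi)=\Big(2\int_{-r_j}^{r_j}|\tau|\one_S(\xi,\tau)\,\rd\tau\Big)^{1/2},$$
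and we set
$$X_j=\Big(\frac1{F_j}\int_{z\leq r_j}\theta_j^2\,\rd f\Big)^{1/2},\qquad\Sigma=\sum_{j\geq0}w_jX_j^2 .$$
A set $E\subset(0,\infty)$ has $|E|^2\leq2\int_E\tau\,\rd\tau$. Hence $|b_j|\leq\theta_j$ and $\int_{-r_j}^{r_j}\one_S\,\rd\tau\leq\sqrt2\,\theta_j$. Also
\begin{equation}\label{Xtriv}
X_j^2\leq2r_j^2,\qquad X_0^2\lesssim N .
\end{equation}

\begin{proposition}\label{prop:layer}
Let $\Gamma_j=\{(\xi,\xi'):\ z,z'\leq r_j,\ |\omega-\omega'|\leq2r_j\}$. Then
\begin{gather}
\sum_jr_j^{-\lambda}\iint_{\Gamma_j}\big(\theta_j(\xi)^2+\theta_j(\xi')^2-2b_j(\xi)b_j(\xi')\big)\,\rd f\,\rd f\lesssim\cI_K,\label{osc}\\
\sum_jw_j(X_{j+1}-X_j)_+^2\lesssim\cI_K,\label{incr}\\
\cE(\rho)\lesssim\cG(\rho)_++\Sigma.\label{ESigma}
\end{gather}
\end{proposition}

\begin{proof}
For $|\tau|\leq1$ put $|Z|=\max\{z,|\tau|\}$. Since $|x-R\omega|\lesssim|Z|$,
\begin{equation}\label{Ktilde}
\tilde K(Z,Z'):=\sum_jr_j^{-\lambda}\one_{\Gamma_j}(\xi,\xi')\one_{|\tau|,|\tau'|\leq r_j}\approx\big(|Z|+|Z'|+|x-x'|\big)^{-\lambda}.
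\end{equation}
In particular $K(x-x')\gtrsim\tilde K(Z,Z')$. Integrate \eqref{expand} over $-r_j<\tau'<\tau<r_j$, and add the same expression with $\xi$ and $\xi'$ exchanged. The result is one half of the integrand in \eqref{osc}. This proves \eqref{osc}.

That integrand is at least $(\theta_j(\xi)-\theta_j(\xi'))^2$. The restriction of $f\otimes f$ to $\Gamma_j\cap\{z\leq r_{j+1}\}$ has mass comparable to $r_j^{d-1}F_j^2$. Because $f$ is radial, its normalized marginals are the normalized restrictions of $f$ to $\{z\leq r_{j+1}\}$ and $\{z'\leq r_j\}$. The triangle inequality in $L^2$ of this measure and $\theta_{j+1}\leq\theta_j$ give \eqref{incr}.

For \eqref{ESigma} we start from $D(h)\leq\iint_{S\times S}K(x-x')\,\rd m\,\rd m$ and fix a small $\eta>0$. Call a pair \emph{far} if $|x-x'|\geq\eta\max\{|Z|,|Z'|\}$, and \emph{near} otherwise. Call $Z$ \emph{flat} if $|\tau|\leq z/2$. A flat point has $x\in B$ and $R-|x|\approx z=|Z|$.

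\smallskip\noindent\textbf{Far pairs.} Here $K\leq C_\eta\tilde K$ by \eqref{Ktilde}, so the contribution is at most
$$C_\eta\sum_jr_j^{-\lambda}\iint_{\Gamma_j}\theta_j(\xi)\theta_j(\xi')\,\rd f\,\rd f\leq C'_\eta\,\Sigma .$$

\smallskip\noindent\textbf{Near pairs of flat points.} For small $\eta$ we have $|x-x'|\lesssim\eta\min\{R-|x|,R-|x'|\}$. The fiber of $S$ over $x$ has length $|h(x)|$. By $2|h(x)h(x')|\leq h(x)^2+h(x')^2$ and Lemma~\ref{lem:edge}, the contribution is at most a constant times
$$\eta^\sigma\int_B(R-|x|)^\sigma h^2\lesssim\eta^\sigma\int\ell^{p-2}h^2\lesssim\eta^\sigma\cE(\rho).$$

\smallskip\noindent\textbf{Other near pairs.} We can label the points so that $Z$ is not flat and $|Z'|\lesssim|Z|$. This is clear if neither is flat. If $Z'$ is flat, it follows for small $\eta$ from $|Z'|\approx R-|x'|\lesssim|Z|+|x-x'|$. Let $r_{j+1}<|Z|\leq r_j$. Then $|x-x'|\lesssim r_j$, and $t'\lesssim F_j$ by Lemma~\ref{lem:edge}. The integral over $Z'$ is thus $\lesssim r_j^\sigma F_j\lesssim r_j^{\sigma-1}F_j|\tau|$. Integrating over $Z\in S$ gives a contribution $\lesssim\Sigma$.

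\smallskip
Altogether $\cE(\rho)=\cG(\rho)+\frac12D(h)\leq\cG(\rho)+C\eta^\sigma\cE(\rho)+C_\eta\Sigma$. Choosing $\eta$ small proves \eqref{ESigma}.
\end{proof}

\subsection{Stability for $p>2$}\label{sec:end}
Let $\rho\in\cA$ and $\delta=\delta(\rho)$. The left sides in \eqref{goal} are bounded, so we may assume that $\delta$ is small. We replace $\rho$ by the density $\tilde\rho$ of Lemma~\ref{lem:trunc} with $\eps=\eps_0/4$, keeping the value of $\delta$. This changes $\|\rho-\ell\|_1$ and $\cE(\rho)$ by $O(\delta)$. Lemma~\ref{lem:weak} and Proposition~\ref{prop:fol} give
\begin{equation}\label{basic}
\cG(\rho)+\|\rho-\ell\|_1^2+N+\cI_K\lesssim\delta .
\end{equation}
This contains the first half of \eqref{goal}. If $\sigma\geq1$, then $u$ is Lipschitz and
$$|\mu+\nu t^{p-1}-u(x)|=\big|e^{(\gamma+\sigma)\tau}(u(\xi)-\mu)-(u(e^\tau\xi)-\mu)\big|\lesssim|\tau|$$
on $S$. Hence $\cE(\rho)\lesssim N\lesssim\delta$.

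If $\sigma<1$, it suffices by \eqref{ESigma} to show $\Sigma\lesssim\Phi(\delta)$. With $y_j=(X_{j+1}-X_j)_+$, the bounds \eqref{Xtriv}, \eqref{incr} and \eqref{basic} give
$$X_k\leq X_0+\sum_{j<k}y_j,\qquad X_0^2+\sum_jw_jy_j^2\lesssim\delta,\qquad X_k\lesssim r_k .$$
For $p<p_*$, Lemma~\ref{lem:edge}(a) yields
$$\sqrt{w_k}\,X_k\lesssim2^{-ck/2}X_0+\sum_{j<k}2^{-c(k-j)/2}\sqrt{w_j}\,y_j,$$
so $\Sigma\lesssim\delta$ by Young's inequality. For $p=p_*$ we have $w_j\approx1$, so $X_k^2\lesssim(k+1)\delta$ and
$$\Sigma\lesssim\sum_k\min\{(k+1)\delta,r_k^2\}\lesssim\delta\log^2(e^2/\delta).$$
For $p>p_*$ we have $\sum_jw_j^{-1}<\infty$, so $X_k^2\lesssim\delta$ and
$$\Sigma\lesssim\sum_kr_k^{\beta-1}\min\{\delta,r_k^2\}\lesssim\delta^{(1+\beta)/2}.$$
This proves \eqref{goal}, and with it Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:opt}}

Let $p\geq p_*$, so that $p>2$, $\sigma<1$ and $\ell\approx(R-|x|)_+^\gamma$. We prove (i), and then \eqref{CLLS} for $d=1$ and $p>p_*$. With Theorem~\ref{thm:main} this gives (ii), because $\Phi(\delta)/\delta\to\infty$ as $\delta\to0$.

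\subsection{Counterexamples}
Our trial functions are even and their norms tend to one, so rescaling them into $\cA$ is harmless. It suffices to compare them with centered optimizers $\ell'$. Indeed, $\dist(\ell',\ell'(\cdot-y))$ is non-decreasing in $|y|$ since $\ell'$ is radial-decreasing. For even $\rho$ this gives
$$\dist(\ell',\ell'(\cdot-y))\leq\dist(\ell'(\cdot+y),\ell'(\cdot-y))\leq2\,\dist(\rho,\ell'(\cdot-y)),$$
hence $\dist(\rho,\ell')\leq3\,\dist(\rho,\ell'(\cdot-y))$.

Let $\vartheta$ be a radial function on $B$ with $\|\vartheta\|_\infty+\|\nabla\vartheta\|_\infty$ small. Since $\tau-\vartheta(e^{-\tau}x)$ increases with $\tau$, the set $G=\{\tau<\vartheta(\xi)\}$ is the subgraph of a radial function $\rho$. The pairs counted in $\cI_K$ satisfy $\vartheta(\xi')\leq\tau'<\tau<\vartheta(\xi)$, and hence $|x-x'|\geq|\xi-\xi'|/2$. Also, the angular average of $K(\xi-\xi')$ is $\lesssim\max\{|\xi|,|\xi'|\}^{1-d}|z-z'|^{\sigma-1}$.

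Both $M=\int\rho$ and $P=\int\rho^p$ equal $1+O(\int|\vartheta|\,\rd f)$. A Taylor expansion in \eqref{G} gives
$$\tfrac a2M^{2-p\alpha}P^\alpha\,\delta(\rho)=\cG(\rho)+O\big((M-1)^2+(P-1)^2\big).$$
Since $\cG(\rho)\leq\cI_K$ by \eqref{calib}, we obtain, with the finite measure $\tilde f=|\xi|^{1-d}f$,
\begin{equation}\label{trial}
\delta(\rho)\lesssim\iint\frac{(\vartheta(\xi)-\vartheta(\xi'))^2}{|z-z'|^{1-\sigma}}\,\rd\tilde f\,\rd\tilde f+\Big(\int|\vartheta|\,\rd f\Big)^2 .
\end{equation}

\medskip\noindent\textbf{Case $p>p_*$, both norms fixed.}
Take $\vartheta=\eps\phi$, where $\phi$ is smooth and radial, equals one near $\partial B$, and satisfies $\int\phi\,\rd f=\int\phi\,\ell^{p-1}\rd f=0$. Then $\delta(\rho)\lesssim\eps^2$ and $M,P=1+O(\eps^2)$. The centered optimizer $\ell'$ with the same norms as $\rho$ is supported in a ball of radius $R+O(\eps^2)$, whereas $\rho=\ell_\eps$ outside $B$. Thus
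$$\dist(\rho,\ell')^2\geq\int_{|x|>Re^{\eps/2}}\ell_\eps^p\gtrsim\eps^{1+\beta}\gtrsim\Phi(\delta(\rho)).$$

\medskip\noindent\textbf{Case $p>p_*$ and $d\geq2$.}
Take $\rho^\eps(x)=\ell(e^\eps x_1,e^{-\eps}x_2,x_3,\dots,x_d)$, which lies in $\cA$. A change of variables shows that $D(\rho^\eps)$ is smooth in $\eps$. It is maximal at $\eps=0$, so $\delta(\rho^\eps)\lesssim\eps^2$. There is a set of volume $\gtrsim\eps$ on which $\rho^{-\eps}=0$ and $\rho^\eps\gtrsim\eps^\gamma$. Exchanging $x_1$ and $x_2$, we get for every radial $\ell'$
$$4\,\dist(\rho^\eps,\ell')^2\geq\dist(\rho^\eps,\rho^{-\eps})^2\gtrsim\eps^{1+\beta}\gtrsim\Phi(\delta(\rho^\eps)).$$

\medskip\noindent\textbf{Case $p=p_*$.}
For a large integer $J$ let $\eps=4^{-J}$ and $\vartheta=\eps\min\{\log_2(1/z),J\}$. Then $\int|\vartheta|\,\rd f\lesssim\eps$. If $z\in(r_{j+1},r_j]$ and $z'\in(r_{i+1},r_i]$ with $i\geq j$, the integrand in \eqref{trial} is $\lesssim\eps^2r_j^{\sigma-1}(1+i-j)^2$, and it vanishes for $j\geq J$. Since $\sigma+2\gamma=1$,
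$$\delta(\rho)\lesssim\eps^2+\eps^2\sum_{j<J}\sum_{i\geq j}r_j^{\sigma-1+\gamma}r_i^\gamma(1+i-j)^2\lesssim\eps^2J,\qquad\Phi(\delta(\rho))\lesssim\eps^2J^3 .$$

Let $\ell'=c\,\ell_s$ be a centered optimizer with the same mass as $\rho$. We must show $\dist(\rho,\ell')^2\gtrsim\eps^2J^3$, so we may assume $\dist(\rho,\ell')^2\leq\eps^2J^3$. Comparing the $L^1$ and $L^p$ norms gives $|c-1|+|s|\lesssim\eps+\dist(\rho,\ell')$. Hence $\dist(\rho,\ell_s)\lesssim\eps+\dist(\rho,\ell')$ and $|s|+\|\vartheta\|_\infty=o(r_J)$.

Fix $n$ such that $F_{j+n}\leq F_j/2$ for all $j$, and let $1\leq j\leq J-n$. The part of the region between the graphs of $\rho$ and $\ell_s$ on which $r_{j+n}<z\leq r_j$ has measure $\gtrsim r_j^\gamma(|\eps j-s|-n\eps)_+$. It lies above the annulus $\Omega_j=\{r_{j+n+1}\leq1-|x|/R\leq2r_j\}$, where $\ell_s\gtrsim r_j^\gamma$. Using $|\rho-\ell_s|\leq\ell_s^{1-p/2}|\rho^{p/2}-\ell_s^{p/2}|$, the Cauchy-Schwarz inequality and $p\gamma=1$, we find
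$$\big(|\eps j-s|-n\eps\big)_+^2\lesssim\int_{\Omega_j}\big(\rho^{p/2}-\ell_s^{p/2}\big)^2 .$$
The annuli have bounded overlap. Summing over $j$ gives $\dist(\rho,\ell_s)^2\gtrsim\eps^2J^3$, uniformly in $s$, and hence $\dist(\rho,\ell')^2\gtrsim\eps^2J^3$.

In all three cases the distance is positive, so the deficit is positive too. This proves (i).

\subsection{The one-dimensional case}
Let $d=1$ and $p>p_*$. As in Section~\ref{sec:end} we may assume that $\delta>0$ is small and pass to $\tilde\rho$, since $\dist(\rho,\tilde\rho)^2\leq\|\rho^p-\tilde\rho^p\|_1\lesssim\delta$. Thus $\rho$ is a probability density which lies between $\ell_{\pm\eps_0/2}$ and satisfies \eqref{basic}. We shall match its two edges with those of $\ell$.

Let $\kappa=\Lambda\sqrt\delta$, with a constant $\Lambda\geq1$ to be chosen. For $\zeta=(\zeta_+,\zeta_-)\in[-\kappa,\kappa]^2$ define
$$T_\zeta\rho(x)=e^{\gamma s}\rho\big(e^{-s}(x-y)\big),\qquad s=\frac{\zeta_++\zeta_-}2,\quad y=R\,\frac{\zeta_+-\zeta_-}2 .$$
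By \eqref{G} we have $\cG(T_\zeta\rho)=e^{(1+\beta)s}\cG(\rho)+\cG(\ell_s)$, and $\cG(\ell_s)\leq0$ by \eqref{calib}. So $\cG(T_\zeta\rho)\leq C\delta$. Moreover $\|T_\zeta\rho-\ell\|_1\lesssim\kappa$, and $T_\zeta\rho$ lies between $\ell_{\pm\eps_0}$ when $\kappa$ is small. From now on $b_j$, $\theta_j$, $\Sigma$ and $\cI_K$ refer to $T_\zeta\rho$. Proposition~\ref{prop:fol} gives $\cI_K\lesssim\kappa^2$, with a constant independent of $\Lambda$ and $\zeta$.

Let $\langle\cdot\rangle_j^\pm$ denote the average with respect to $f$ over $\{\pm\xi>0,\ z\leq r_j\}$, and put
$$c_j^\pm=\langle b_j\rangle_j^\pm,\qquad V_j^\pm=\langle\theta_j^2\rangle_j^\pm-(c_j^\pm)^2\geq0 .$$
We omit the sign when it plays no role. Keeping only $\omega=\omega'$ in \eqref{osc} gives $\sum_jw_jV_j\lesssim\kappa^2$. A direct computation shows that
$$V_j=\Big\langle2\int_{-r_j}^{r_j}|\tau-c_j|\,\big|\one_G-\one_{\tau<c_j}\big|\,\rd\tau\Big\rangle_j\geq\frac12\Big\langle\Big(\int_{-r_j}^{r_j}\big|\one_G-\one_{\tau<c_j}\big|\,\rd\tau\Big)^2\Big\rangle_j .$$
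Since $F_{j+1}\approx F_j$, it follows that $c_{j+1}$ differs by at most $C_0\sqrt{V_j}$ from the projection of $c_j$ onto $[-r_{j+1},r_{j+1}]$. Let $E_j=C_0\sum_{i\geq j}\sqrt{V_i}$. The weights $w_j\approx r_j^{\beta-1}$ grow geometrically, so Young's inequality gives
\begin{equation}\label{Ej}
\sum_jw_jE_j^2\lesssim\kappa^2,\qquad E_j\leq C_1\kappa\,r_j^{(1-\beta)/2}.
\end{equation}
Let $J$ be the largest integer with $C_1\kappa\,r_J^{(1-\beta)/2}<r_{J+1}$. Then $r_J^{1+\beta}\approx\kappa^2$, and $E_j<r_{j+1}$ for $j\leq J$. If $c_j>E_j$ for some $j<J$, then
$$c_{j+1}\geq\min\{c_j,r_{j+1}\}-C_0\sqrt{V_j}>E_{j+1}.$$
The same applies to $-c_j$. By induction, for $j\leq J$,
\begin{equation}\label{sign}
|c_j|>E_j\quad\Longrightarrow\quad c_j\,c_J>0 .
\end{equation}

We claim that $c_J^+>0$ if $\zeta_+=\kappa$. For $x$ in a small fixed neighborhood of $R$ and $\kappa$ small, we have $e^{-s}(x-y)\leq e^{-\kappa/2}x-R\kappa/4$. By \eqref{EL} and \eqref{hopf}, the derivative of $\log\ell$ is bounded above by a function which tends to $-\infty$ at $R$. Shrinking the neighborhood, we conclude that $T_\zeta\ell\geq\ell_{\kappa/2}$ there.

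Fix a large $j_0$, independent of $\Lambda$, such that $E_{j_0}\leq\kappa/4$ by \eqref{Ej} and such that $c_{j_0}^+$ depends only on the density in this neighborhood. For small $\kappa$ we have $j_0\leq J$, and the value of $c_{j_0}^+$ for $T_\zeta\ell$ is at least $\kappa/2$. Its value for $T_\zeta\rho$ differs from that by at most $C\|\rho-\ell\|_1/F_{j_0}$, which is less than $\kappa/4$ once $\Lambda$ is fixed large enough. So $c_{j_0}^+>E_{j_0}^+$, and \eqref{sign} proves the claim. In the same way $c_J^+<0$ if $\zeta_+=-\kappa$, and likewise for $c_J^-$ and $\zeta_-$.

The numbers $c_J^\pm$ depend continuously on $\zeta$. By the Poincar\'e-Miranda theorem there is a $\zeta$ with $c_J^+=c_J^-=0$. For this $\zeta$, \eqref{sign} gives $|c_j^\pm|\leq E_j^\pm$ for all $j\leq J$. With \eqref{Xtriv} and \eqref{Ej},
$$\Sigma\lesssim\sum_\pm\sum_{j\leq J}w_j\big(V_j^\pm+(E_j^\pm)^2\big)+\sum_{j>J}w_jr_j^2\lesssim\kappa^2\lesssim\delta .$$
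Now \eqref{ESigma} yields $\dist(\rho,T_\zeta^{-1}\ell)^2\approx\dist(T_\zeta\rho,\ell)^2\lesssim\delta$. The optimizer $T_\zeta^{-1}\ell$ has mass $1+O(\sqrt\delta)$, so dividing it by its mass moves it by $O(\sqrt\delta)$ in the distance $\dist$. This proves \eqref{CLLS} and completes the proof of Theorem~\ref{thm:opt}.\qed

\appendix
\section{Proof of Theorem~\ref{thm:unique}}\label{app}

Let $0<\lambda<d-2$. Then $-\Delta K=\lambda(d-2-\lambda)|x|^{-\lambda-2}>0$. Hence $K*g$ is strictly radially decreasing for every bounded, radial, compactly supported $g\geq0$ with $g\neq0$. In particular $\{u>1\}$ is a ball.

\subsection{The first two eigenvalues}
By a \emph{weight} we mean a bounded radial function $W$ which is positive on a centered ball and vanishes outside. The operator $A_W=\sqrt W(K*\cdot)\sqrt W$ on radial $L^2$ functions is compact, non-negative and of infinite rank. By the HLS inequality it depends norm-continuously on $W\in L^{d/\sigma}$. Its spectrum is invariant under $W\mapsto b^\sigma W(b\,\cdot)$. Let $\Lambda_1\geq\Lambda_2\geq\dots$ be its positive eigenvalues. We write normalized eigenfunctions as $\sqrt W\psi_i$, where $\Lambda_i\psi_i=K*(W\psi_i)$. The $\psi_i$ are bounded and continuous.

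The following lemma rests on the classical oscillation theory of totally positive kernels \cite{Kar}. The factorization of the radial Riesz kernel is also known; see \cite[Sec.~2]{Lu} and the references there.

\begin{lemma}\label{lem:osc}
For every weight, $\Lambda_1>\Lambda_2>\Lambda_3$, and $\int W\psi_i\neq0$ for $i=1,2$.
\end{lemma}

\begin{proof}
Let $s=\sigma/2>1$, and let $k(r,r')$ be the mean of $K(re_1-r'\omega)$ over $\omega\in\mathbb S^{d-1}$. For $r<r'$ it equals $r'^{-\lambda}\,{}_2F_1(1-s,\lambda/2;d/2;r^2/r'^2)$. Euler's integral turns this into
$$k(r,r')=C\,(rr')^{2-d}\int_0^\infty(r^2-t^2)_+^{s-1}(r'^2-t^2)_+^{s-1}\,t^{\lambda-1}\,\rd t .$$
Since $y^{s-1}$ is strictly log-concave, $\det[(r_i^2-t_j^2)_+^{s-1}]_{i,j=1,2}\geq0$ for $r_1<r_2$ and $t_1<t_2$, with strict inequality if $t_2<r_1$. By the Cauchy-Binet formula, $\det[k(r_i,r_j')]>0$ for $0<r_1<r_2$ and $0<r_1'<r_2'$.

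Thus, on the support of $W$, both $A_W$ and the restriction of $A_W\otimes A_W$ to antisymmetric functions, viewed on $\{r_1<r_2\}$, have positive kernels. By the Perron-Frobenius theorem their top eigenvalues $\Lambda_1$ and $\Lambda_1\Lambda_2$ are simple, with eigenfunctions of one sign. Hence $\Lambda_1>\Lambda_2>\Lambda_3$, we may take $\psi_1>0$, and $\psi_2/\psi_1$ is monotone on the support of $W$. As $\int W\psi_1\psi_2=0$, the function $\psi_2$ changes sign there exactly once, at some radius $r_0$. Since $\psi_1$ is strictly decreasing,
\[\psi_1(r_0)\int W\psi_2=\int W\psi_2\,\big(\psi_1(r_0)-\psi_1\big)\neq0 .\qedhere\]
\end{proof}

We fix the signs by $\int W\psi_i>0$ for $i=1,2$. If $w$ is a bounded solution of
\begin{equation}\label{scat}
w=K*(Ww)-c
\end{equation}
with a constant $c$, then integration against $W\psi_i$ gives
\begin{equation}\label{test}
(\Lambda_i-1)\int W\psi_i\,w=c\int W\psi_i .
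\end{equation}
So if \eqref{scat} has a solution with $c\neq0$, which is a scattering solution in the sense of \cite{CLLS}, then $\Lambda_1\neq1$ and $\Lambda_2\neq1$.

\subsection{Comparison of two solutions}
Let $v=u-1$. We first show that
\begin{equation}\label{order}
\Lambda_2<1<\Lambda_1
\end{equation}
for the weight $v_+^{q-1}$. For $0\leq t\leq1$ consider the weight equal to $v^q/(u-t)$ on $\{v>0\}$. It depends continuously on $t$ in $L^{d/\sigma}$, and $w=u-t$ solves \eqref{scat} with $c=t$. At $t=0$ we have a positive eigenfunction, so $\Lambda_2<\Lambda_1=1$. For $t>0$ we have $\Lambda_2\neq1$. Hence $\Lambda_2<1$ at $t=1$, and there $\Lambda_1>1$ by \eqref{test}. If $q=1$, this proves the theorem.

Let $q>1$, and let $\tilde u=1+\tilde v$ be another solution, possibly equal to $u$. For $\kappa>0$ put $\tilde v_\kappa(x)=\kappa\,\tilde v(\kappa^{(q-1)/\sigma}x)$, so that $\tilde v_\kappa=K*(\tilde v_\kappa)_+^q-\kappa$. Then $w_\kappa=v-\tilde v_\kappa$ solves \eqref{scat} with $c=1-\kappa$ and the weight
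$$W_\kappa=q\int_0^1\big(tv+(1-t)\tilde v_\kappa\big)_+^{q-1}\,\rd t .$$
As $\kappa\to0$, $W_\kappa$ tends to $v_+^{q-1}$ uniformly on the ball $\{v>-1/2\}$. Outside this ball $W_\kappa\leq2(\tilde v_\kappa)_+^q$, which has $L^{d/\sigma}$ norm $O(\kappa)$. So \eqref{order} holds for $W_\kappa$ when $\kappa$ is small. Neither eigenvalue can equal one while $c\neq0$, hence \eqref{order} holds for all $\kappa<1$. Exchanging $v$ and $\tilde v$ and rescaling, we see that it also holds for all $\kappa>1$. By continuity, $\Lambda_3<\Lambda_2\leq1$ at $\kappa=1$.

By \eqref{test} and \eqref{order}, each of the two integrals $\int W_\kappa\psi_iw_\kappa$, $i=1,2$, has opposite signs on the two sides of $\kappa=1$. These integrals are continuous in $\kappa$ because the eigenvalues are simple, so they vanish at $\kappa=1$. Thus $\sqrt{W_1}\,w_1$ is fixed by $A_{W_1}$ and is orthogonal to its first two eigenfunctions. Since $\Lambda_3<1$, it vanishes. Then $w_1=K*(W_1w_1)=0$, that is, $u=\tilde u$.

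Finally, $W_1=qv_+^{q-1}$ is the linearized weight, and we have just seen that it satisfies $\Lambda_3<1$. Differentiating the equation for $\tilde v_\kappa$ at $\kappa=1$ shows that $v+\frac{q-1}\sigma\,x\cdot\nabla v$ solves \eqref{scat} for this weight with $c=1$. Hence $\Lambda_1\neq1$ and $\Lambda_2\neq1$, so one is not an eigenvalue of $A_{W_1}$.\qed

\end{document}
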